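\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\ov}{\overline}
\newcommand{\HD}{\operatorname{Hdim}}
\newcommand{\Hyp}{\operatorname{HypDim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
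\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ruelle's property for classical entire functions]{The failure of Ruelle's property\\ for classical entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37F10; Secondary 30D05, 37F35, 28A80.}

\begin{abstract}
We show that the hyperbolic dimension of the disjoint type exponential sums $\la(e^z+be^{\al z})$, with $\la$ and $b$ small, is nowhere analytic. For typical coefficients it has a cusp at every rational $\al$, although it is differentiable at every Diophantine $\al$. We also show that Ruelle's property fails in the holomorphic family of multiples of an entire solution of $\psi(z+1)=\psi(z)+\psi(z)^2$, for the hyperbolic dimension and for the Hausdorff dimension of the Julia set. In a real analytic family of such parabolic linearizers both dimensions are discontinuous on a dense set.
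\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ruelle \cite{Ru82}, the Hausdorff dimension of the Julia set is real analytic along every real analytic family of hyperbolic rational maps. This is known as \emph{Ruelle's property}. For entire functions one usually asks the question for the hyperbolic dimension, because the Julia set has dimension two for all finite order functions in the Eremenko--Lyubich class $\cB$ \cite{B08}. Analyticity was proved for the exponential family by Urba\'nski and Zdunik \cite{UZ04}, for large classes of functions of regular growth in \cite{MU08,SU14}, and for rescaled Poincar\'e functions of hyperbolic polynomials in \cite{MU20}.

Mayer and Zdunik \cite{MZ} found the first holomorphic family of hyperbolic entire functions without Ruelle's property. It is a counterpart of the infinitely generated groups of Astala--Zinsmeister \cite{AZ94} and Bishop \cite{Bi06}. Their function is obtained by approximation from a model whose tract is a snowflake with specially tuned side lengths. This leaves open whether the failure is confined to functions built for the purpose, or whether it occurs among the classical ones.

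We show that it does occur there, in three different ways. The first example is elementary, and analyticity breaks down at \emph{every} parameter. Let $\cP=\{(\la,b)\in\C^2:\ 0<|\la|<\frac1{100},\ |b|<\frac1{100}\}$ and
\begin{equation}\label{family}
f(z)=\la\,(e^z+be^{\al z}),\qquad (\la,b)\in\cP,\quad 0<\al<1 .
\end{equation}
The frequency has to be real: for $b\ne0$ and $\al\notin\R$ the critical values are unbounded. We write $\|x\|=\dist(x,\Z)$.

\begin{thm}\label{thm1}
The functions \eqref{family} are hyperbolic, even of disjoint type. For fixed $(\la,b)$ they are conjugate on their Julia sets, by homeomorphisms that depend continuously on $\al$. Their hyperbolic dimension $h=h(\la,b,\al)$ lies in $(1,2)$ and is real analytic in $(\la,b)$. As a function of $\al$ it behaves as follows.
\begin{enumerate}
\item For all $(\la,b)$ outside a subset of $\cP$ of measure zero and of first category, every rational $\al_0\in(0,1)$ is a strict local extremum of $h$, and
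$$\lim_{\al\to\al_0}\frac{\log|h(\al)-h(\al_0)|}{\log|\al-\al_0|}=h(\al_0)-1<1 .$$
\item For all $(\la,b)\in\cP$, the function $h$ is locally absolutely continuous. It is differentiable at every $\al$ such that $\|k\al\|\ge2^{-k}$ for all large $k$.
\end{enumerate}
In particular, $h$ is not Lipschitz on any nonempty open subset of $\cP\times(0,1)$.
\end{thm}

The mechanism differs from the one in \cite{MZ}. Here the pressure always has a zero and the transfer operator always has a spectral gap. The singularities come from small divisors.

\medskip

Under a holomorphic motion dimensions are locally Lipschitz (see \cite[Lemma 3.1]{Sh98}), so cusps cannot occur in holomorphic families such as those of \cite{MZ}. Our second result gives classical counterexamples in that setting as well. Let $p$ be a polynomial of degree at least two with $p(0)=0$ and $p'(0)=1$. The inverse of a repelling Fatou coordinate extends to an entire function $\psi$ with
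\begin{equation}\label{abel}
\psi(z+1)=p(\psi(z)).
\end{equation}
We call $\psi$ a \emph{parabolic linearizer} of $p$. The basic example is
$$p(z)=z+z^2,\qquad \psi(z)=\lim_{n\to\infty}p^n\Big(\frac1{n-\log n-z}\Big).$$
Recall that $p$ is \emph{geometrically finite} if all critical points in its Julia set $\J_p$ have finite orbits.

\begin{thm}\label{thm2}
Let $\psi$ be a parabolic linearizer of a geometrically finite polynomial $p$ with connected Julia set, and let $\delta=\HD(\J_p)\in(1,2)$.
\begin{enumerate}
\item For all sufficiently small $\la\in\C^*$,
$$\HD(\J_{\la\psi})=\Hyp(\la\psi)=\delta .$$
\item For every $t<2$ there is a function $F(z)=a\psi(z+z_*)$ with $\Hyp(F)>t$ such that the functions $\la F$, $\la\in(0,1]$, are of disjoint type and lie in one hyperbolic component of the family $(\la F)_{\la\in\C^*}$.
\end{enumerate}
For $t\ge\delta$, neither $\la\mapsto\Hyp(\la F)$ nor $\la\mapsto\HD(\J_{\la F})$ is then analytic on $(0,1]$.
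\end{thm}

Unlike the functions of \cite{MZ}, these have infinite order. By \cite{B08} this is unavoidable for a statement about the Hausdorff dimension of the Julia set, which is the quantity in Ruelle's original theorem.

Finally, in real analytic families even continuity fails.

\begin{thm}\label{thm3}
Let $p_\theta(z)=z+(1-e^{2\pi i\theta})z^2(1-z)$, $\theta\in[\frac14,\frac34]$, and let $\psi_\theta$ be its parabolic linearizer, normalized by \eqref{psic}. For small $\la\in\C^*$ the functions $f_\theta=\la\psi_\theta$ form a real analytic family of disjoint type functions such that
\begin{enumerate}
\item $\Hyp(f_\theta)\le\HD(\J_{f_\theta})<2$ for every rational $\theta$,
\item $\Hyp(f_\theta)=\HD(\J_{f_\theta})=2$ for a residual set of $\theta$.
\end{enumerate}
Thus both dimensions are discontinuous at every rational $\theta$.
\end{thm}

The work closest to Theorems \ref{thm2} and \ref{thm3} is that of DeZotti and Rempe-Gillen \cite{DR} and of Mayer and Urba\'nski \cite{MU20} on linearizers at \emph{repelling} points. The idea of passing hyperbolic dimension from a polynomial to its linearizer, and of combining this with Shishikura's theorem, is from \cite{DR}. The idea that convergence of the transfer operator at its transition parameter makes the dimension locally constant is from \cite{MZ}. What we add is that a parabolic point produces this convergence by itself. The $n$-th approximation of $\J_p$ appears in the boundary of the tracts at distance $n$ from the origin and has bounded size. It therefore has weight $n^{-\delta}$ in the cylindrical metric, and $\sum n^{-\delta}<\infty$.

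Theorem \ref{thm1} is proved in Sections \ref{s3}--\ref{s5}. Sections \ref{s6}--\ref{s8} and the Appendix, which are independent of these, contain the other two proofs.

\section{Preliminaries}

We write $\D_r=\D(0,r)$, $\D=\D_1$, $\D_r^*=\C\setminus\ov\D_r$ and $\cH_s=\{\Re z>s\}$. The notation $A\preceq B$ means $A\le CB$ for a constant $C$, and $A\asymp B$ means $A\preceq B\preceq A$.

\subsection{Singularities and hyperbolicity}
A transcendental entire function $f$ is in class $\cB$ if the closure $S(f)$ of its set of critical and finite asymptotic values is bounded. If $S(f)\subset\D_R$, then every component of $f^{-1}(\D_R^*)$, called a tract, is the image of a conformal map $\ph$ on $\cH_{\log R}$ with $f\circ\ph=\exp$ \cite{EL92}. The function is of \emph{disjoint type} if there is a bounded Jordan domain $D\supset S(f)$ with $f(\ov D)\subset D$. Such functions are hyperbolic.

As in \cite{MZ}, members of a family $(\la F)_{\la\in\C^*}$ lie in one \emph{hyperbolic component} if their parameters lie in a simply connected domain on which the maps are hyperbolic and the Julia sets move holomorphically, compatibly with the dynamics. The motion comes for free. Indeed, follow a repelling cycle over a small parameter disk. The Julia set avoids $\la S(F)$ and $F$ is a covering over $\C\setminus S(F)$, so all iterated preimages of the cycle move holomorphically and without collisions. The $\la$-lemma \cite{MSS83} extends this motion to the Julia set. The local motions are unique and hence fit together.

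\subsection{Hyperbolic dimension}
A hyperbolic set is a compact forward invariant set on which some iterate of $f$ is uniformly expanding. The supremum of the Hausdorff dimensions of these sets is $\Hyp(f)$, and $\Hyp(f)\le\HD(\J_f)$. We use two standard facts from \cite[(1.3), Lemmas 2.1 and 2.2]{Sh98}. Their proofs are local and apply to entire functions.

\begin{fact}\label{lsc}
$\Hyp$ is lower semicontinuous under locally uniform convergence.
\end{fact}

\begin{fact}\label{ifs}
Let $V$ be a disk and let $\tau_1,\dots,\tau_N$ be inverse branches of iterates of $f$ on $V$, with pairwise disjoint images that are relatively compact in $V$. If $\sum_j\inf_V|\tau_j'|^t>1$, then $\Hyp(f)\ge t$.
\end{fact}

\subsection{The transfer operator}
We use the cylindrical metric $|dz|/|z|$. The transfer operator and the topological pressure are
$$\cL_tg(w)=\sum_{f(z)=w}\Big|\frac{w}{zf'(z)}\Big|^tg(z),\qquad P(t)=\lim_{k\to\infty}\frac1k\log\cL_t^k\one(w).$$

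\section{Exponential sums}\label{s3}

In Sections \ref{s3}--\ref{s5}, $f$ is given by \eqref{family} and $\la=e^{-\ka}$, so that $\Re\ka>\log100$.

\subsection{Inverse branches}
By Rouch\'e's theorem, for $|\xi|\le\frac15$ the equation
$$e^u+\xi e^{\al u}=1$$
has a unique solution $u=u(\xi)$ with $|u|<\frac12$. It is holomorphic in $\xi$, and in $\al$ on a complex neighborhood of $[0,1]$. The Schwarz lemma gives $|u(\xi)|\le\frac52|\xi|$. Put
$$A(\xi)=\frac1{1-(1-\al)\xi e^{\al u(\xi)}}=1+(1-\al)\xi+\cdots .$$
This function is bounded, is bounded away from zero and has positive real part. For $|w|>\frac23$ and $n\in\Z$ let
\begin{equation}\label{branches}
\begin{gathered}
\xi(w)=b\,e^{(\al-1)(\ka+\log w)},\\
\ph_n(w)=\ka+\log w+2\pi in+u\big(e^{2\pi in\al}\xi(w)\big).
\end{gathered}
\end{equation}
Here $|\xi(w)|\le|b|<\frac1{100}$. Substitution shows that
$$f(\ph_n(w))=w\quad\text{and}\quad w\ph_n'(w)=A\big(e^{2\pi in\al}\xi(w)\big).$$

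There are no other preimages of $w$. Indeed, $|f|<0.6$ on $\{\Re z\le4\}$, so $f(z)=w$ forces $z\in\cH_4$. Then $u=-\log(1+be^{(\al-1)z})$ satisfies $|u|<\frac12$ and $z=\ka+\log w+2\pi in+u$ for some $n$. By uniqueness, $z=\ph_n(w)$.

It follows that $S(f)\subset\D$ and $f(\ov\D)\subset\D$, so $f$ is of disjoint type. Its Julia set consists of the points whose orbit stays in $\cH_4$. There is one tract. It is a quasidisk, because its conformal parametrization has derivative uniformly close to $1$.

\begin{lem}\label{conj}
For fixed $(\la,b)$ the maps $f_\al$ and $f_{\al'}$ are conjugate on their Julia sets, by a homeomorphism depending continuously on $\al'$.
\end{lem}

\begin{proof}
The map $\ph_n$ sends $\cH_4$ into $\cH_4\cap\{|\Im(z-\ka)-2\pi n|<2\}$. On $\cH_4$ we have $|\ph_n'|\le\frac13$ and $|\ph_n^\al-\ph_n^{\al'}|\le\frac1{20}$. A point $z\in\J_{f_\al}$ has an itinerary $(n_j)$ defined by $f_\al^{j-1}(z)\in\ph_{n_j}^\al(\cH_4)$, and each $n_j$ is locally constant in $z$. Hence
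$$\ph^{\al'}_{n_1}\circ\dots\circ\ph^{\al'}_{n_k}\circ f_\al^k(z)$$
converges uniformly to a semiconjugacy. The limit is continuous in $(\al',z)$, preserves itineraries and is within $\frac1{10}$ of the identity. Two orbits of the same map with the same itinerary and at bounded distance coincide. So exchanging $\al$ and $\al'$ gives the inverse.
\end{proof}

\subsection{A space of holomorphic functions}
Let $\Sigma=\{|w|>1,\ |\arg w|<\frac{3\pi}4\}$ and let $\cA$ be the Banach space of bounded holomorphic functions on $\Sigma\times\Sigma$. For $g\in\cA$ we abbreviate $g(w)=g(w,\ov w)$.

The index $n$ enters \eqref{branches} as a translation and as a phase. We treat these as independent variables $y$ and $\theta$. With $\ka^*=\ov\ka$, $b^*=\ov b$ and $\xi^*(w')=b^*e^{(\al-1)(\ka^*+\log w')}$, put
\begin{align*}
\ph&=\ka+\log w+2\pi iy+u(e^{2\pi i\theta}\xi(w)),& A&=A(e^{2\pi i\theta}\xi(w)),\\
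\ph^*&=\ka^*+\log w'-2\pi iy+u(e^{-2\pi i\theta}\xi^*(w')),& A^*&=A(e^{-2\pi i\theta}\xi^*(w')).
\end{align*}
Using principal branches, define
$$T(y,\theta)g\,(w,w')=A^{t/2}(A^*)^{t/2}\ph^{-t/2}(\ph^*)^{-t/2}\,g(\ph,\ph^*).$$

Let $(\al,t,\ka,\ka^*,b,b^*)$ vary independently in a small complex neighborhood of their given values, and let
\begin{equation}\label{domain}
|\Im\theta|\le\frac{\log10}{2\pi},\qquad|\Im y|\le c\,(1+|\Re y|).
\end{equation}
Then $|e^{2\pi i\theta}\xi(w)|<\frac19$ on $\Sigma$. For real $y$ this gives $\Re\ph>4$ and $|\ph|\succeq1+|y|$. If $c$ is small, the imaginary part of $y$ moves $\ph$ by at most half of its modulus. So, on \eqref{domain},
$$|\ph|\ge2,\qquad|\arg\ph|\le\tfrac{2\pi}3,\qquad|\ph|\succeq1+|y|,$$
and likewise for $\ph^*$. Therefore $T(y,\theta)$ is an operator on $\cA$ with
\begin{equation}\label{Tbound}
\|T(y,\theta)\|\preceq(1+|y|)^{-\Re t}.
\end{equation}
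Being bounded and pointwise holomorphic, it is holomorphic in norm in $y,\theta$ and all the parameters. For real $\al$ and $\Re t>1$ the transfer operator thus acts on $\cA$ as
\begin{equation}\label{Lsum}
\cL_{\al,t}=\sum_{n\in\Z}T(n,n\al).
\end{equation}
Each term is compact by Montel's theorem: its weight tends to $0$ as $|w|+|w'|\to\infty$, and $(\ph,\ph^*)$ maps bounded subsets of $\Sigma\times\Sigma$ into compact ones. So $\cL_{\al,t}$ is compact.

\subsection{Pressure and Bowen's formula}
The thermodynamic formalism for disjoint type functions with a quasidisk tract gives the following \cite[Section 8]{MU20}. For $t>1$ the pressure is finite and continuous. There are a probability measure $\nu$ on $\J_f$ with $\cL_t^*\nu=e^{P(t)}\nu$ and a function $\varrho$ such that, for all bounded Lipschitz functions $g$,
\begin{equation}\label{rpf}
e^{-kP(t)}\cL_t^kg\longrightarrow\nu(g)\,\varrho\qquad\text{on }\J_f .
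\end{equation}
Moreover $h=\inf\{t:P(t)<0\}$ by \cite[Proposition 8.1]{MZ}, and $h>1$ by \cite{BKZ09}.

The weights in $\cL_t$ are $(|A|/|\ph_n|)^t$, where $|A|<1.1$, $\Re\ph_n>4$ and the numbers $\Im\ph_n$ are at least $6$ apart. Hence $\sup\cL_2\one<1$, and $P$ decreases with slope at most $-\log3$. So $h\in(1,2)$ is the unique zero of $P$. For fixed $t>1$ we also have $\cL_t\one\preceq(\Re\ka)^{1-t}$, and thus
\begin{equation}\label{hto1}
h\to1\quad\text{as}\quad\Re\ka\to\infty .
\end{equation}

\begin{prop}\label{gap}
For real $t>1$, the number $e^{P(t)}$ is an algebraically simple eigenvalue of $\cL_{\al,t}$ on $\cA$, and the rest of the spectrum lies in a smaller disk. Consequently $h$, and the functional $\nu\in\cA^*$ taken at $t=h$, are real analytic in $(\ka,b)$.
\end{prop}

\begin{proof}
Elements of $\cA$ are bounded and Lipschitz on $\J_f$. They are determined by their values there, since $\HD(\J_f)>1$ while the zero set of a nontrivial real analytic function has dimension at most one. By compactness, the nonzero spectrum consists of isolated eigenvalues. It contains $e^{P(t)}$ because $\nu$ is an eigenfunctional. By \eqref{rpf} there is no other eigenvalue of modulus at least $e^{P(t)}$, the eigenspace is one dimensional, and there is no Jordan block.

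For fixed real $\al$, the operator \eqref{Lsum} is holomorphic in $(t,\ka,\ka^*,b,b^*)$. The last claim follows from analytic perturbation theory and the implicit function theorem.
\end{proof}

\section{Estimating the transfer operator}\label{s4}

Fix $(\ka,b)$. The constants in this section are uniform for $\al$ in a compact subset of $(0,1)$ and $t$ in a compact subset of $\{1<\Re t<2\}$. We write $\tau=\Re t$.

Expand $T(y,\theta)=\sum_{k\in\Z}T_k(y)e^{2\pi ik\theta}$. By \eqref{domain}, \eqref{Tbound} and Cauchy's estimates, for real $y$,
\begin{equation}\label{Tk}
\|T_k(y)\|+\|\partial_\al T_k(y)\|+(1+|y|)\,\|\partial_yT_k(y)\|\preceq10^{-|k|}(1+|y|)^{-\tau}.
\end{equation}
Hence
$$\cL_{\al,t}=\sum_{k\in\Z}S_k(\al,k\al),\qquad\text{where}\quad S_k(\al,x)=\sum_{n\in\Z}T_k(n)e^{2\pi inx}.$$
Both $S_k$ and $\partial_\al S_k$ are continuous and have norm $\preceq10^{-|k|}$.

\begin{lem}\label{Sk}
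For $x\notin\Z$, $S_k$ is continuously differentiable in $x$ and
$$\|\partial_xS_k\|\preceq10^{-|k|}\|x\|^{\tau-2}.$$
Consequently,
\begin{equation}\label{incr}
\|S_k(\al,x+y)-S_k(\al,x)\|\preceq10^{-|k|}\min\big\{|y|^{\tau-1},\ |y|\,\|x\|^{\tau-2}\big\}.
\end{equation}
\end{lem}

\begin{proof}
Use a smooth dyadic partition of unity to split $S_k$ into pieces $S_{k,j}$, $j\ge0$, in which $1+|n|\asymp2^j$. Estimating term by term, and alternatively summing by parts once, we get from \eqref{Tk}
$$\|\partial_xS_{k,j}\|\preceq10^{-|k|}\min\big\{2^{j(2-\tau)},\ 2^{j(1-\tau)}/\|x\|\big\}.$$
Summation over $j$ gives the first claim. Integration gives the bound $|y|^{\tau-1}$ in \eqref{incr}, and also the second bound when $|y|\le\|x\|/2$. For $|y|>\|x\|/2$ the second bound follows from the first.
\end{proof}

In particular, for $\al<\al'$,
\begin{equation}\label{Lincr}
\|\cL_{\al',t}-\cL_{\al,t}\|\preceq\int_\al^{\al'}\Big(1+\sum_{k\ge1}k\,10^{-k}\|kx\|^{\tau-2}\Big)dx\preceq(\al'-\al)^{\tau-1}.
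\end{equation}

Now fix $\al_0$ and put $t=h(\al_0)$. Let $\nu$ be the corresponding measure and let $g=\lim_k\cL_{\al_0,t}^k\one\in\cA$, so that $\nu(g)=1$. By Proposition \ref{gap}, the leading eigenvalue of $\cL_{\al_0,t}+E$ is a holomorphic function of the small operator $E$, equal to $1+\nu(Eg)+O(\|E\|^2)$.

Let $\Lambda(\al,s)$ be the leading eigenvalue of $\cL_{\al,s}$. By \eqref{Lincr} it is continuous near $(\al_0,t)$. It is holomorphic in $s$, so $\partial_s\Lambda$ is continuous too, and $\chi=-\partial_s\Lambda(\al_0,t)>0$. Since $\Lambda(\al,h(\al))=1$, the function $h$ is continuous. The mean value theorem gives, as $\al\to\al_0$,
\begin{equation}\label{first}
h(\al)-h(\al_0)=\big(\chi^{-1}+o(1)\big)\big(\nu(E_\al g)+O(\|E_\al\|^2)\big),
\end{equation}
where $E_\al=\cL_{\al,t}-\cL_{\al_0,t}$.

\section{Proof of Theorem \ref{thm1}}\label{s5}

The statements preceding (1) were proved in Section \ref{s3}.

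\subsection{Non-resonant frequencies}
We prove (2). For $\al,\al'$ near $\al_0$, the mean value argument above gives
$$|h(\al')-h(\al)|\preceq\|\cL_{\al',h(\al)}-\cL_{\al,h(\al)}\|.$$
The right side is bounded by the integral in \eqref{Lincr}, with $\tau>1$ a local lower bound for $h$. The integrand is integrable, so $h$ is locally absolutely continuous.

Suppose that $\|k\al_0\|\ge2^{-k}$ for large $k$. Then $\al_0$ is irrational, and each map $\al\mapsto S_k(\al,k\al)$ is differentiable at $\al_0$. By \eqref{incr}, its difference quotients at $\al_0$ are $\preceq(1+|k|)5^{-|k|}$. By dominated convergence $\al\mapsto E_\al$ is differentiable at $\al_0$. By \eqref{first}, so is $h$.

\subsection{The eigenfunction near infinity}
Put $G(x)=g(x)$ for real $x\ge2$.

\begin{lem}\label{slow}
The function $g$ is positive on $\Sigma$ and $|g(w,w')|^2\le g(w)\,g(\ov{w'})$. If $x\to\infty$ and $z\in\Sigma$ satisfies $|z|\asymp x$, then $g(z)/G(x)\to1$. For every $\ep>0$ there is $C_\ep$ such that, for $x\ge2$ and $z\in\Sigma$ with $|z|\ge2$,
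\begin{equation}\label{potter}
g(z)\le C_\ep\max\{|z|/x,\ x/|z|\}^\ep\,G(x).
\end{equation}
In particular $G(x)=x^{o(1)}$ as $x\to\infty$.
\end{lem}

\begin{proof}
As a function of $\zeta=\log w$, the map $\ph_n$ is defined on $\cH_0$, takes values in $\cH_4$ and has derivative of positive real part. So $\log\ph_n$ is a univalent self-map of $\cH_0$. We have
$$\cL^k_{\al_0,t}\one(e^\zeta)=\sum_\Phi|\Phi'(\zeta)|^t,$$
where $\Phi$ runs over the $k$-fold compositions of these self-maps. At $(e^\zeta,e^{\ov{\zeta'}})$ the corresponding terms have modulus $|\Phi'(\zeta)\Phi'(\zeta')|^{t/2}$. The Cauchy--Schwarz inequality gives the bound for $g(w,w')$.

By Koebe's theorem, $|\Phi''/\Phi'|\le4/\Re\zeta$. This passes to the sums and to their limit $g$, which is not identically zero. So $g$ is positive, and $\log g(e^\zeta)$ has gradient at most $8/\Re\zeta$. The remaining claims follow by integration.
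\end{proof}

\subsection{Resonant frequencies}
Let $\al_0=r/q$ in lowest terms. Define
$$\Psi(\theta)=\int\big|A(e^{2\pi i\theta}\xi(w))\big|^t\,d\nu(w),\qquad\Gamma=\sum_{k\in q\Z}|k|^{t-1}\,\widehat\Psi(k),$$
where $\widehat\Psi(k)$ are the Fourier coefficients of $\Psi$. The number $\Gamma$ is real.

\begin{prop}\label{cusp}
There is $c>0$ such that, as $\De=\al-\al_0\to0$,
$$h(\al)-h(\al_0)=\big(-c\,\Gamma+o(1)\big)\,|\De|^{t-1}\,G(1/|\De|).$$
\end{prop}

\begin{proof}
Put $\omega=|\De|^{t-1}G(1/|\De|)$. By \eqref{Lincr} and Lemma \ref{slow}, both $|\De|$ and $\|E_\al\|^2$ are $o(\omega)$. In view of \eqref{first}, it suffices to find the limit of $\nu(E_\al g)/\omega$.

Replacing $S_k(\al,k\al)$ by $S_k(\al_0,k\al)$ for all $k$ changes $E_\al$ by $O(|\De|)$. If $k\notin q\Z$, then $\|k\al_0\|\ge1/q$, so by \eqref{incr} these $k$ also contribute $O(|\De|)$. Therefore, with $a_k(n)=\nu(T_k(n)g)$ taken at $\al_0$,
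\begin{equation}\label{res}
\nu(E_\al g)=\sum_{k\in q\Z}\ \sum_{|n|\ge2}a_k(n)\big(e^{2\pi ikn\De}-1\big)+O(|\De|).
\end{equation}

The $a_k(n)$ are the Fourier coefficients of $a(n,\theta)=\nu(T(n,\theta)g)$. Since $|\ph|,|\ph^*|\succeq|n|$, Lemma \ref{slow} gives
$$\|T(n,\theta)g\|\preceq|n|^{-t}G(|n|)$$
for all $\theta$ in the strip \eqref{domain}. For real $\theta$ and fixed $w$, we have $|\ph|\sim2\pi|n|$ and $g(\ph)\sim G(|n|)$ as $|n|\to\infty$. By dominated convergence, $(2\pi|n|)^ta(n,\theta)/G(|n|)\to\Psi(\theta)$ boundedly. Thus
\begin{equation}\label{ak}
|a_k(n)|\preceq10^{-|k|}\,\frac{G(|n|)}{|n|^t}\qquad\text{and}\qquad\lim_{|n|\to\infty}\frac{(2\pi|n|)^t\,a_k(n)}{G(|n|)}=\widehat\Psi(k).
\end{equation}

Divide \eqref{res} by $\omega$ and put $y=n\De$. The general term becomes
$$\frac{|n|^ta_k(n)}{G(|n|)}\cdot\frac{G(|y|/|\De|)}{G(1/|\De|)}\cdot\frac{e^{2\pi iky}-1}{|y|^t}\cdot|\De| ,$$
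so the inner sum is a Riemann sum with mesh $|\De|$. By \eqref{potter} and \eqref{ak}, its integrand is dominated by a constant times
$$|k|\,10^{-|k|}\max\{|y|,1/|y|\}^\ep\,|y|^{-t}\min\{1,|y|\}.$$
For $\ep<\min\{t-1,2-t\}$ this is decreasing in $|y|$, integrable in $y$ and summable in $k$. Hence
$$\frac{\nu(E_\al g)}\omega\longrightarrow\sum_{k\in q\Z}\frac{\widehat\Psi(k)}{(2\pi)^t}\int_\R\frac{e^{2\pi iky}-1}{|y|^t}\,dy=-\frac{\Gamma}{(2\pi)^t}\int_\R\frac{1-\cos2\pi y}{|y|^t}\,dy .$$
The last integral is finite and positive.
\end{proof}

\begin{lem}\label{nonzero}
For every rational $\al_0\in(0,1)$, the function $\Gamma=\Gamma(\ka,b)$ is real analytic and not identically zero.
\end{lem}

\begin{proof}
The number $\widehat\Psi(k)$ is the value of $\nu$ on the $k$-th Fourier coefficient of $\theta\mapsto A^{t/2}(A^*)^{t/2}\in\cA$. This coefficient is holomorphic in the complexified parameters and has norm $\preceq10^{-|k|}$. So analyticity follows from Proposition \ref{gap}.

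Write $A(\xi)^{t/2}=\sum_jc_j(t)\xi^j$. The $c_j(t)$ are real, $c_0=1$ and $|c_j|\preceq5^j$. Put $m=q-r\ge1$, so that $\xi(w)^q=b^q\la^mw^{-m}$. Since $|\xi(w)|\le|b|$, we get for fixed $\ka$ and $b\to0$
\begin{equation}\label{Gamma}
\Gamma=2q^{t-1}c_q(t)\,\Re\Big(b^q\la^m\int w^{-m}\,d\nu\Big)+o(|b|^q).
\end{equation}
Here, and for the rest of the proof, $t$ and $\nu$ belong to the map $\la e^z$. It suffices to show that $c_q(t)$ and the integral are nonzero when $\Re\ka$ is large.

The function $c_q$ is a polynomial in $t$ with leading coefficient $(1-\al_0)^q/(2^qq!)\ne0$. So it has no zero in some interval $(1,1+\ep)$. By \eqref{hto1}, $c_q(t)\ne0$ for large $\Re\ka$.

For the integral, put $z_n=\ka+\log w+2\pi in$ and $x=\Re z_n\ge\Re\ka$. Since $\cL_t^*\nu=\nu$,
$$\int w^{-m}\,d\nu=\int\sum_nz_n^{-m}|z_n|^{-t}\,d\nu(w).$$
Comparing the sum with an integral gives, uniformly in $w$ and $t\in[1,2]$,
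$$\sum_nz_n^{-m}|z_n|^{-t}=\frac{x^{1-m-t}}{2\pi}\Big(\int_\R\frac{dy}{(1+iy)^{m+t/2}(1-iy)^{t/2}}+O(1/x)\Big).$$
The last integral is Cauchy's beta integral. In terms of Euler's gamma function $\mathbf\Gamma$ it equals
$$\pi\,2^{2-m-t}\,\frac{\mathbf\Gamma(m+t-1)}{\mathbf\Gamma(m+t/2)\,\mathbf\Gamma(t/2)},$$
which is positive and continuous for $t\in[1,2]$. So for large $\Re\ka$ the sum has positive real part for every $w\in\J_f$, and $\int w^{-m}d\nu\ne0$.
\end{proof}

The domain of $(\ka,b)$ is connected. By Lemma \ref{nonzero}, the zero set of each $\Gamma$ is therefore nowhere dense and has measure zero. Outside the union of these sets over all rational $\al_0$, Proposition \ref{cusp} and the relation $G(x)=x^{o(1)}$ give statement (1). The proof of Theorem \ref{thm1} is complete. \qed

\section{Parabolic linearizers}\label{s6}

Let $p$ be a polynomial of degree $d\ge2$ with $p(0)=0$, $p'(0)=1$ and connected filled Julia set $K$. Let $\psi$ be a parabolic linearizer. Every translate $\psi(\cdot+z_*)$ is one too.

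We recall some standard properties of Fatou coordinates (see \cite[\S10]{Mi06} and \cite[\S4]{Sh98}). There is an integer $N$ such that $\psi$ is bounded and univalent on $H=\{\Re z<2-N\}$. For every $z$, the points $\psi(z-n)$ tend to $0$ along a fixed repelling direction, and $\psi(H)$ contains all small points of a sector around this direction. The two ends of a vertical strip in $H$ are mapped into attracting petals. By \eqref{abel} there is thus $Y\ge1$ with $\psi(\{|\Im z|>Y\})\subset K$.

Fix $R\ge2$ with $K\cup\psi(H)\subset\D_{R/2}$. Then
\begin{equation}\label{strip}
\{|\psi|\ge R\}\subset\bigcup_{n>-N}Q_n,\qquad Q_n=\{n\le\Re z<n+1,\ |\Im z|\le Y\}.
\end{equation}

The next lemma is well known. We include the short proof.

\begin{lem}\label{classB}
$S(\psi)\subset K$. In particular $\psi\in\cB$.
\end{lem}

\begin{proof}
Let $W$ be a disk with $\ov W\cap K=\emptyset$ and let $\psi(z)\in W$. The postcritical set lies in $K$, so there is a branch $\chi_n$ of $p^{-n}$ near $\ov W$ sending $\psi(z)$ to $\psi(z-n)$. These branches are uniformly bounded and omit $0$. By Hurwitz's theorem they tend to $0$ uniformly on $W$.

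Near $0$, the complement of $K$ lies in disjoint thin sectors around the repelling directions. Hence $\chi_n(W)\subset\psi(H)$ for large $n$. Then $(\psi|_H)^{-1}\circ\chi_n+n$ is a branch of $\psi^{-1}$ on $W$ that sends $\psi(z)$ to $z$.
\end{proof}

The lower bound for the dimension follows the argument given in \cite{DR} for repelling points.

\begin{lem}\label{growth}
Let $0<t<\Hyp(p)$ and let $U$ be a bounded open set meeting $\J_p$. There are $\beta,C>0$ such that, for $|w|\ge R$ and $n\ge\log_2|w|+C$,
$$\sum_{u\in U,\ p^n(u)=w}|(p^n)'(u)|^{-t}\succeq|w|^{-C}e^{\beta n}.$$
\end{lem}

\begin{proof}
Take a hyperbolic set $X$ with $\HD(X)>t'>t$ and cover it by finitely many small disks $B_j$ centered on $X$. The pullbacks $\chi(B_j)$ under $p^m$ along orbits in $X$ cover $X$, and $\diam\chi(B_j)\asymp\inf_{B_j}|\chi'|$ is exponentially small in $m$. For large $m$ the $t'$-th powers of these diameters have sum at least $1$. So there is $\beta>0$ such that, for every large $m$, some $j$ satisfies
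$$\sum_\chi\inf_{B_j}|\chi'|^t\succeq e^{\beta m}.$$

Let $R_1\ge R$ be such that $|p(z)|\ge2|z|$ for $|z|\ge R_1$. As $p$ has no finite exceptional point, there is $\ell$ such that $p^\ell(U)$ and all $p^\ell(B_j)$ contain $\ov\D_{R_1}$. Put $k=\lceil\log_2|w|\rceil$ and $m=n-k-2\ell$, and pick $v\in p^{-k}(w)$. Then $|v|\le R_1$. The estimate $|p'(z)|\preceq(1+|p(z)|)/(1+|z|)$ shows that $|(p^k)'(v)|$ is at most a fixed power of $|w|$.

Pull $v$ back into $B_j$ by $p^\ell$, then by all the branches $\chi$, and then into $U$ by $p^\ell$. The derivative of $p^\ell$ is bounded on $B_j$ and on $U$, so the resulting points give the estimate.
\end{proof}

\begin{prop}\label{lower}
$\Hyp(\la\psi)\ge\Hyp(p)$ for every $\la\in\C^*$.
\end{prop}

\begin{proof}
Let $f=\la\psi$ and $0<t<\Hyp(p)$. The set $\psi^{-1}(\J_p)$ is nonempty and invariant under integer translations. So it contains a point $z_0$ with $\D(z_0,2)\subset H$. Put $c_n=z_0+n$ and apply Lemma \ref{growth} with $U=\psi(\D(z_0,\frac12))$ and $w=c_n/\la$. Since $\psi(z+n)=p^n(\psi(z))$, we obtain
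$$\sum_{z\in\D(c_n,1/2),\ f(z)=c_n}|f'(z)|^{-t}\succeq n^{-C}e^{\beta n}\longrightarrow\infty .$$
For large $n$, each $z$ in this sum is the value at $c_n$ of a branch $\tau$ of $f^{-1}$ defined on $\D(c_n,n/2)$. By \eqref{strip}, $\tau$ takes values in $\{|\Im z|\le Y\}$. Koebe's theorems show that, on $V=\D(c_n,1)$, the branch $\tau$ has bounded distortion and $|\tau'|\preceq1/n$. So $\tau(V)$ is relatively compact in $V$, and Fact \ref{ifs} gives $\Hyp(f)\ge t$.
\end{proof}

\section{Linearizers of convergence type}\label{s7}

Let $M=\max\{R,\max_{\ov\D}|\psi|\}$ and let $f=\la\psi$ with $0<|\la|\le1/(4M)$. Then $S(f)$ and $f(\ov\D)$ lie in $\ov\D_{1/4}$. So $f$ is of disjoint type, its postsingular set lies in $\ov\D_{1/4}$, and by \eqref{strip}
$$\J_f\subset\{|z|>1,\ |\Im z|\le Y\}.$$
Put $\|\cL_t\|=\sup_{|w|\ge1}\cL_t\one(w)$. Because the Julia set lies in a strip, this norm controls all of $\J_f$ and not only its radial part. Tracts in a half-strip were used for this purpose by Stallard \cite{St91}.

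\begin{lem}\label{upper}
If $t>1$ and $\|\cL_t\|<1$, then $\HD(\J_f)\le t$.
\end{lem}

\begin{proof}
Since $t>1$, we can cover $\J_f$ by disks $B_j=\D(w_j,\frac14)$ with $|w_j|\ge1$ and $\sum_j|w_j|^{-t}<\infty$. Every branch $\chi$ of $f^{-k}$ is defined on $\D(w_j,\frac12)$ and omits $0$. By Koebe's theorem applied to $\log\chi$, the cylindrical diameter of $\chi(B_j)$ is $\preceq|\chi'(w_j)/\chi(w_j)|$. The sets $\chi(B_j)$ cover $\J_f$, and
$$\sum_{j,\chi}\big(\diam_{\rm cyl}\chi(B_j)\big)^t\preceq\sum_j|w_j|^{-t}\,\cL_t^k\one(w_j)\preceq\|\cL_t\|^k .$$
The right side tends to $0$ as $k\to\infty$.
\end{proof}

For $|w|\ge R$ define
$$Z_n(t,w)=\sum_{z\in Q_n,\ \psi(z)=w}\Big|\frac w{\psi'(z)}\Big|^t,\qquad Z(t,w)=\sup_{n\in\Z}Z_n(t,w).$$
If $z\in Q_n$ and $|f(z)|\ge1$, then $|z|\ge\max\{1,|n|-1\}$. Summing over $n$, we get for $t>1$
\begin{equation}\label{LZ}
\|\cL_t\|\le C_t\sup_{|w|\ge1/|\la|}Z(t,w),
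\end{equation}
where $C_t$ depends only on $t$.

\begin{lem}\label{area}
$Z(2,w)\le CY^2/\log(|w|/R)$ for $|w|\ge4R$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Put $x=\log(|w|/R)$ and fix a logarithm $\xi_0$ of $w$. For $z\in Q_n\cap\psi^{-1}(w)$ let $\ph_z$ be the conformal map from $\cH_{\log R}$ onto a tract with $\psi\circ\ph_z=\exp$ and $\ph_z(\xi_0)=z$. Then $\ph_z'(\xi_0)=w/\psi'(z)$.

The set $\ph_z(\D(\xi_0,x/2))$ has area $\succeq x^2|\ph_z'(\xi_0)|^2$. By \eqref{strip} and Koebe's theorems its diameter is $\preceq Y$. So all these sets lie in a region of area $\preceq Y^2$. Two of the maps $\ph_z$ either have disjoint images or differ by a translation in $2\pi i\Z$. Hence each point lies in $\preceq x$ of the sets, and $x^2Z_n(2,w)\preceq xY^2$.
\end{proof}

Assume now that $p$ is geometrically finite and put $\delta=\HD(\J_p)$. By \cite{McM00}, $\delta=\Hyp(p)<2$ and $\J_p$ carries a $\delta$-conformal probability measure $\mu$. This measure is positive on open sets that meet $\J_p$. By \cite{Zd90}, a connected polynomial Julia set has dimension greater than one unless the polynomial is conjugate to a power map or, up to sign, to a Chebyshev polynomial. These have no parabolic point, so $\delta>1$.

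\begin{prop}\label{conv}
If $p$ is geometrically finite, then $Z(\delta,w)$ is bounded on $\{|w|\ge R\}$ and tends to $0$ as $w\to\infty$.
\end{prop}

\begin{proof}
The functional equation \eqref{abel} gives, for large $w$,
$$Z_n(\delta,w)=\sum_{p(w')=w}\Big|\frac{w}{w'p'(w')}\Big|^\delta Z_{n-1}(\delta,w').$$
As $w\to\infty$, the sum of the weights tends to $d^{1-\delta}<1$. So there are $\vartheta<1$ and $R_2>R$ such that, for $|w|>R_2$, all $w'\in p^{-1}(w)$ satisfy $R\le|w'|\le|w|/2$ and
$$Z(\delta,w)\le\vartheta\max_{p(w')=w}Z(\delta,w').$$
Both claims thus follow once $Z(\delta,\cdot)$ is bounded on $\{R\le|w|\le R_2\}$.

Let $w$ be in this annulus. By \eqref{strip} we may assume $m=n+N>0$. The map $z\mapsto u=\psi(z-m)$ is injective on $Q_n$, and $|\psi'(z)|\asymp|(p^m)'(u)|$ because $|\psi'|\asymp1$ on $Q_{-N}$. Hence
\begin{equation}\label{Zp}
Z_n(\delta,w)\preceq\sum_{p^m(u)=w}|(p^m)'(u)|^{-\delta}.
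\end{equation}

The closure $\Pi$ of the postcritical set of $p$ is a countable subset of $K$. Fix a disk $B\subset\D_{R/2}$ centered on $\J_p$ with $\ov B\cap\Pi=\emptyset$. Cover the annulus by finitely many small disks $W$. Each $\ov W\cup\ov B$ lies in a simply connected subdomain of $\C\setminus\Pi$, on which all branches $\chi$ of $p^{-m}$ are defined. Koebe's theorem and the conformality of $\mu$ give
$$|\chi'(w)|^\delta\preceq\mu(\chi(B))\qquad\text{for }w\in W .$$
For fixed $m$ the sets $\chi(B)$ are disjoint. So the right side of \eqref{Zp} is bounded, independently of $m$ and $w$.
\end{proof}

\begin{rem}
By Lemma \ref{growth}, the series $\cL_t\one$ diverges for $t<\delta$. By Proposition \ref{conv} and \eqref{LZ}, it converges at $t=\delta$. So $f$ is of convergence type in the sense of \cite{MZ}, with transition parameter $\delta$, and for small $\la$ its pressure has no zero.
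\end{rem}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{s8}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{LZ} and Proposition \ref{conv}, $\|\cL_\delta\|<1$ for small $\la$. Lemma \ref{upper} and Proposition \ref{lower} then give
$$\delta=\Hyp(p)\le\Hyp(\la\psi)\le\HD(\J_{\la\psi})\le\delta .$$
This is (1).

For (2), take a point $z_*$ at which $|\psi|$ is large, and put
$$\ell=\frac{\psi'(z_*)}{\psi(z_*)},\qquad e_*(u)=\frac{\psi(z_*+u/\ell)}{\psi(z_*)}.$$
Let $\ph$ parametrize the tract containing $z_*$, with $\ph(\xi_0)=z_*$. Then $\ph'(\xi_0)=1/\ell$. As $\Re\xi_0=\log|\psi(z_*)|\to\infty$, Koebe's theorem shows that $\ell(\ph(\xi_0+\xi)-z_*)\to\xi$ locally uniformly. Hence $e_*\to\exp$ locally uniformly, while $S(e_*)\subset K/\psi(z_*)$ shrinks to $\{0\}$. The change of variable $u=\ell z$ conjugates $a\psi(z+z_*)$ to $a\psi'(z_*)\,e_*(u)$.

The map $\rho e^{-\rho}e^u$ is conjugate to $\rho(e^z-1)$. By Proposition \ref{exp} in the Appendix, there are therefore $r<1$ and a point $\mu_0\ne0$ of
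$$W=\{\rho e^{-\rho}:\ |\rho|<r\}$$
with $\Hyp(\mu_0\exp)>t$. The domain $W$ is starlike with respect to $0$, because $k(\rho)=\rho e^{-\rho}$ satisfies $\Re(\rho k'/k)=\Re(1-\rho)>0$.

For $\mu\in\ov W\setminus\{0\}$, the singular value $0$ of $\mu\exp$ lies in the immediate basin of an attracting fixed point. A large hyperbolic disk about the fixed point in this basin is a Jordan domain $D\ni0$ with $\mu\exp(\ov D)\subset D$. For $\mu=0$ take $D=\D$. The inclusion persists under small changes of $\mu$ and when $\exp$ is replaced by $e_*$, and then also $S(\mu e_*)\subset D$.

By compactness of $\ov W$, we can thus choose $z_*$ so that all $\mu e_*$, $\mu\in W\setminus\{0\}$, are of disjoint type. By Fact \ref{lsc} we may also assume that $\Hyp(\mu_0e_*)>t$. Take $a=\mu_0/\psi'(z_*)$, so that $\la F$ is conjugate to $\la\mu_0e_*$. Then $\la F$ is of disjoint type on the simply connected domain $(W/\mu_0)\setminus(-\infty,0]$, which contains $(0,1]$. This is (2).

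Finally, apply (1) to the linearizer $\psi(\cdot+z_*)$. For small $\la$ both dimensions of $\la F$ equal $\delta$. If $t\ge\delta$, both exceed $\delta$ at $\la=1$. So neither is analytic on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $c\in\C^*$ the polynomial $p(z)=z+cz^2(1-z)$ has one repelling petal at $0$. Its linearizer
\begin{equation}\label{psic}
\psi(z)=\lim_{n\to\infty}p^n\Big(\frac1{c\,(n-z)-(1+c)\log n}\Big)
\end{equation}
is the inverse of the Fatou coordinate with the usual asymptotic normalization, and is holomorphic in $(c,z)$. We take $c=1-e^{2\pi i\theta}$. Then $1$ is a fixed point of $p_\theta$ with multiplier $e^{2\pi i\theta}$.

If $\theta$ is rational, the immediate parabolic basins of $0$ and of $1$ each contain exactly one of the two critical points. So $p_\theta$ is geometrically finite with connected Julia set. Connectedness is a closed condition, and hence holds for all $\theta\in[\frac14,\frac34]$.

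The estimates for petals and Fatou coordinates are locally uniform in $c$. So $N,Y,R$ and $M$ can be chosen independently of $\theta$. By \eqref{LZ} and Lemma \ref{area}, for small $\la$ all the $f_\theta$ are of disjoint type and satisfy $\|\cL_2\|\le\frac12$.

Let $\theta$ be rational and $\delta=\HD(\J_{p_\theta})\in(1,2)$. Then $\|\cL_\delta\|<\infty$ by Proposition \ref{conv}. For $t=s\delta+2(1-s)$ with $0<s<1$, H\"older's inequality gives
$$\|\cL_t\|\le\|\cL_\delta\|^s\,2^{s-1}.$$
This is less than $1$ for small $s$, and Lemma \ref{upper} yields (1).

For (2) we use \cite[Theorem 2]{Sh98}. It applies to a rational map with a parabolic fixed point of multiplier $e^{2\pi i\theta_0}$ whose immediate basin contains only one critical point. For each $\ep>0$ it provides a neighborhood of the map and real numbers $\theta$ arbitrarily close to $\theta_0$ with the following property: every map in the neighborhood with a nearby fixed point of multiplier $e^{2\pi i\theta}$ has hyperbolic dimension greater than $2-\ep$.

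Apply this at every rational $\theta_0$. The set $\{\theta:\Hyp(p_\theta)>2-\ep\}$ is then dense, and it is open by Fact \ref{lsc}. So $\Hyp(p_\theta)=2$ on a residual set, and Proposition \ref{lower} yields (2).
\end{proof}

\section{Appendix}

We prove the statement about exponential maps used in Section \ref{s8}. Its analogue for quadratic polynomials is due to Shishikura \cite{Sh98}. The proof below rests on McMullen's observation \cite{McM00} that a suitable perturbation of a parabolic point with $q$ petals forces the dimension up to $2q/(q+1)$.

\begin{prop}\label{exp}
For $E_\rho(z)=\rho(e^z-1)$ we have $\sup_{0<|\rho|<1}\Hyp(E_\rho)=2$.
\end{prop}

\begin{proof}
Given $0<t<2$, choose $q\ge2$ and $0<\eta<\frac12$ with $(1+1/q)t<2-\eta$. Let $\rho_0=e^{2\pi i/q}$. For $\rho$ near $\rho_0$, removing non-resonant terms gives a local coordinate $\zeta$ at $0$, holomorphic in $\rho$, in which
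$$E_\rho^q(\zeta)=\rho^q\zeta\big(1+a(\rho)\zeta^q+O(\zeta^{2q})\big).$$
There is only one singular value, hence only one cycle of petals, and so $a(\rho_0)\ne0$. In the variable $w=c(\rho)\zeta^{-q}$, with suitable $c(\rho)$, the local inverse of $E_\rho^q$ reads
\begin{equation}\label{nf}
w\longmapsto\sigma w+1+O(1/w),\qquad\sigma=\rho^{q^2},
\end{equation}
and has derivative $\sigma+O(w^{-2})$. For small $s>0$, choose $\rho$ near $\rho_0$ with $\sigma=\exp(is-s^{2-\eta})$. Then $|\rho|<1$.

For $\rho=\rho_0$, points with $|w|$ large and $|\arg w|\ge\pi/5$ lie in attracting petals. So we can fix a small disk $V$ meeting $\J_{E_{\rho_0}}$ on which $|w|$ is as large as we wish, $|\arg w|<\pi/4$, and $w$ varies by less than $\frac14$. These three properties persist for small $s$. Below, $V$ is chosen first and then $s\to0$.

Let $(w_k)$ be the orbit under \eqref{nf} of a point of $V$, for $k\le k_*=s^{\eta-2}$. We compare it with
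$$v_k=\sigma^kw_0+1+\sigma+\dots+\sigma^{k-1}.$$
In this range $e^{-1}\le|\sigma^k|\le1$ and $|v_k|\preceq1/s$. For $k\le1/s$ all terms of $v_k$ have argument in $[-\frac\pi4,\frac\pi4+1]$. For larger $k$ we sum the geometric series. This gives
$$|v_k|\succeq\begin{cases}|w_0|+k,&k\le1/s,\\[2pt] \dist\big(k,\frac{2\pi}s\Z\big)+ks^{1-\eta},&1/s\le k\le k_* .\end{cases}$$
Hence $\sum_{j<k}|v_j|^{-1}$ is $\preceq k/|w_0|$ in the first range and $\preceq ks\log(1/s)$ in the second. In both cases it is an arbitrarily small multiple of $|v_k|$. Since $|w_k-v_k|\preceq\sum_{j<k}|w_j|^{-1}$, induction gives
$$|w_k-v_k|\le\tfrac12|v_k|\qquad\text{for }k\le k_* .$$
In particular the orbit stays where \eqref{nf} is valid, and it defines branches $\chi_k$ of $E_\rho^{-qk}$ on $V$.

The same lower bounds give $\sum_{k\le k_*}|w_k|^{-2}\preceq1+s^\eta\log(1/s)\preceq1$. Thus $|dw_k/dw_0|\asymp1$ and, with constants depending on $V$,
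\begin{equation}\label{der}
|\chi_k'|\asymp|w_k|^{-1-1/q}\succeq s^{1+1/q}\qquad\text{on }V .
\end{equation}

For $1\le k\le s^{-1/2}$ the estimates above give $|w_k-w_0-k|\le k/2$. For larger $k$ they give $|w_k|\succeq s^{-\eta}$. So $\chi_k(V)\cap V=\emptyset$ for $1\le k\le k_*$, and it follows that the sets $\chi_k(V)$ are pairwise disjoint. Moreover, those with $k\ge1/s$ tend to $0$ uniformly as $s\to0$.

Since $V$ meets $\J_{E_{\rho_0}}$, it contains an iterated preimage of $0$ under $E_{\rho_0}$. There are no critical points. So for $\rho$ near $\rho_0$ some fixed iterate of $E_\rho$ has an inverse branch $\tau$ that maps a fixed neighborhood of $0$ to a relatively compact subset of $V$, with $|\tau'|\succeq1$. By \eqref{der},
$$\sum_{1/s\le k\le k_*}\inf_V|(\tau\circ\chi_k)'|^t\succeq s^{\eta-2+(1+1/q)t}\longrightarrow\infty\qquad\text{as }s\to0 .$$
Fact \ref{ifs} gives $\Hyp(E_\rho)\ge t$ for small $s$.
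\end{proof}

\end{document}
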